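\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\D{\mathscr D}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\KK{\mathbb K}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\C{\mathcal C}
\def\A{\mathcal A}
\def\hH{\widehat H}
\def\hS{\widehat S}
\def\hL{\widehat L}
\def\hB{\widehat B}
\def\hZ{\widehat Z}
\def\hR{\widehat R}
\def\hP{\widehat P}
\def\hQ{\widehat Q}
\def\hU{\widehat U}
\def\ol{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Singular potentials and norm resolvent limits]
{One-dimensional Schr\"odinger operators with singular potentials: The complete set of norm resolvent limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

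\begin{abstract}
We determine all norm resolvent limits of one-dimensional Schr\"odinger operators with smooth, real or complex, potentials whose supports shrink to a given closed set. This set may be a point or the whole line. Besides acting freely outside the set, a limit has to satisfy only three conditions: its resolvent is symmetric under transposition, is locally compact, and has off-diagonal blocks of rank at most one. The limit operator and the distributional limit of the potentials can be prescribed independently. For compact sets this remains true in the Sobolev norm of order $-\lambda$ when $\lambda>1$, and fails when $\lambda=1$. We also extend the intrinsic distributional formulation of Dias, Jorge and Prata to boundary potentials of arbitrary order, and find all the point interactions that such potentials represent. Finally, we decide exactly when the intrinsic operator is the norm resolvent limit along a regularization of its own potential.
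\end{abstract}

\maketitle

\section{Introduction}

Write $\hH_0=-D_x^2$ for the free Hamiltonian in $\L^2(\RE)$ and $\hS$ for its restriction to $\D(\RE\backslash\{0\})$. The self-adjoint (s.a.) extensions of $\hS$, known as point interactions, are the basic models for the formal expression
\begin{equation}\label{formal}
\hH_0+B ,
\end{equation}
where $B$ is a distribution concentrated at the origin \cite{AGHH}. There are two main ways of giving (\ref{formal}) a meaning. One may define the product of $B$ with a discontinuous function, or one may choose regular potentials $V_n\to B$ and take the norm resolvent limit of $\hH_0+V_n$.

The first way was followed by Kurasov \cite{Kurasov}, with distributions over discontinuous test functions, and by Dias, Jorge and Prata \cite{DJP}, with the product $*$ of Schwartz distributions introduced in \cite{DP}. In \cite{DJP} the distribution $B=B_1+B_2$ acts through the {\it boundary potential operator}
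\begin{equation}\label{B}
\hB\psi=\psi*B_1+B_2*\psi .
\end{equation}
That paper represents every point interaction by a pseudo potential, which also involves derivatives of $\psi$. It classifies those represented by (\ref{B}) when $B_1,B_2$ are combinations of $\delta$ and $\delta'$. The formalism was later applied to general linear differential equations and interface conditions \cite{DJP2,DJP3}. The authors of \cite{DJP} also ask whether the intrinsic formulation agrees with suitable norm resolvent limits. For $\delta$ and $\delta'$ they compare it with known families of such limits.

Much is known about the second way for particular sequences. The limit is determined by $B$ if the potentials converge weakly as measures \cite{BFT} or in $\H^{-1}$ \cite{SS,HM}; see \cite{CNS} for recent results on scattering data. Scaled approximations of $\delta'$ have limits that depend on their profile \cite{GH}. Clusters of $\delta$-like potentials produce the $\delta'$-interaction and other point interactions \cite{CS,ENZ,AN}, with potentials that in general do not converge in $\D'$. For arbitrary potentials, the closest result we know is the theorem of Hur \cite{Hur} that half-line Schr\"odinger $m$-functions are dense among Herglotz functions. It concerns spectral data and involves a change of the space variable, so it does not identify the limits as operators in $\L^2$.

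Our goal is to determine all pairs $(B,\hL)$ such that
\begin{equation}\label{pair}
V_n\longrightarrow B \ \mbox{ in } \D', \qquad \hH_0+V_n\longrightarrow\hL \ \mbox{ in the norm resolvent sense},
\end{equation}
for some smooth $V_n$ with supports shrinking to a given closed set $K\ne\emptyset$. No decay, boundedness or scaling is assumed. We prove that (\ref{pair}) is possible if and only if:
\begin{itemize}
\item $B$ is supported in $K$, and $\hL$ acts as $-D_x^2$ on $\D(\RE\backslash K)$;
\item the resolvent of $\hL$ equals its transpose, is locally compact, and its block from $(c,\infty)$ to $(-\infty,c)$ has rank at most one for every $c$.
\end{itemize}
Thus there is no relation between $B$ and $\hL$. The potentials can be taken real when $B$ is real and $\hL$ is s.a. For example, the kernel $-e^{-|x-y|}/2$ of $(D_x^2-1)^{-1}$ satisfies the second condition, so $+D_x^2$ is the norm resolvent limit of $-D_x^2+V_n$ for some real $V_n\to0$ in $\D'$. As this example shows, the approximating operators need not have a common lower bound.

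In section 2 we compute the operators defined by (\ref{B}) for $B_1,B_2$ of any order, and complete the classification of \cite{DJP}. Section 3 describes the structure of the resolvents above. In section 4 we characterize the limit operators (Theorem \ref{Main}). In section 5 we prescribe $B$ (Theorem \ref{Joint}) and show that $\H^{-1}$ is the exact threshold for this freedom. In section 6 we answer the question of \cite{DJP} for every boundary potential at the origin.

Several tools have earlier sources. The passage between potentials and plane curves is classical and is also used in \cite{Hur}. Our polygons encode clusters of $\delta$'s in the spirit of \cite{CS}. The attraction produced by a potential $s'$ with $s$ concentrated goes back to \cite{Seba}, and we compute it with the quasi-derivative of \cite{SS}. Lemma \ref{Structure} is a continuous analogue of the structure theorem for semiseparable matrices \cite{VVM}, and the normal form (\ref{normal}) is related to Liv\v sic's triangular model \cite{Livsic}.

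\bigskip

\noindent\textbf{Notation}. We write $\D=\C_c^\infty(\RE)$, $\H^\lambda$ for Sobolev spaces, and $K_\epsilon=\{x:{\rm dist}(x,K)<\epsilon\}$. The bracket $\langle f,g\rangle=\int fg$ is bilinear, $\widehat A^t$ is the transpose with respect to it, and $(f\otimes g)\psi=\langle g,\psi\rangle f$. The projections $\hP_c$ and $\hQ_c$ multiply by $\chi_{(-\infty,c)}$ and $\chi_{(c,\infty)}$. For $V\in\C^\infty(\RE;\CO)$, $\hH_V$ is $-D_x^2+V$ on its maximal domain in $\L^2$. We write $\hH_{V_n}\to\hL$ if some $z$ in the resolvent set $\rho(\hL)$ belongs to $\rho(\hH_{V_n})$ for large $n$ and the resolvents at $z$ converge in norm. The same then holds for every $z\in\rho(\hL)$ \cite[Theorem IV.2.25]{Kato}.

\section{Boundary potentials of arbitrary order}

We recall the little that we need about the product $*$. An element $F$ of $\A^m$ is the sum of a piecewise $\C^m$ function and finitely many derivatives of Dirac measures of order at most $m$. Let $F_-,F_+\in\C^m(\RE)$ agree with $F$ immediately to the left and to the right of $0$. By \cite[Theorem 2.5]{DJP},
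$$
F*\delta^{(k)}=F_-\,\delta^{(k)},\qquad \delta^{(k)}*F=F_+\,\delta^{(k)},\qquad k\le m .
$$
Consider (\ref{B}) with finite sums $B_1=\sum_k p_k\delta^{(k)}$ and $B_2=\sum_k q_k\delta^{(k)}$, where $p_k,q_k\in\CO$. The {\it order} of $\hB$ is the least integer $m\ge1$ such that $p_k=q_k=0$ for all $k>m$. We denote by $\hZ_B$ the closure of $-D_x^2+\hB$ on
$$
\{\psi\in\L^2\cap\A^m:\ -\psi''+\hB\psi\in\L^2\}.
$$
For $m=1$ no closure is needed, and $\hZ_B$ is the operator of \cite[Theorem 6.1]{DJP}. Define $a=(a_-,a_+)$, $d=(d_-,d_+)$ and $c=(c_-,c_+)$ by
$$
\begin{array}{llll}
m=1: & a=(p_1+1,\,q_1-1), & d=(p_1-1,\,q_1+1), & c=(p_0,q_0);\\
m=2: & a=(p_2,q_2), & d=2a, & c=(p_1+1,\,q_1-1);\\
m\ge3: & a=(p_m,q_m), & d=ma, & c=(p_{m-1},q_{m-1}).
\end{array}
$$

\begin{theorem}\label{ZB}
The operator $\hZ_B$ is the restriction of $\hS^*$ to those $\psi\in\H^2(\RE_-)\oplus\H^2(\RE_+)$ that satisfy
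\begin{equation}\label{BC}
\begin{aligned}
a_-\psi_-(0)+a_+\psi_+(0)&=0,\\
d_-\psi_-'(0)+d_+\psi_+'(0)&=c_-\psi_-(0)+c_+\psi_+(0).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi\in\L^2\cap\A^m$. Then $-\psi''+\hB\psi\in\L^2$ iff $\psi\in\H^2(\RE_-)\oplus\H^2(\RE_+)$ and the coefficient of each $\delta^{(j)}$ vanishes. By the Leibniz formula, the latter means
$$
\sum_{k=j}^m(-1)^{k-j}\binom kj\left[p_k\psi_-^{(k-j)}(0)+q_k\psi_+^{(k-j)}(0)\right]=
\begin{cases}\psi_+'(0)-\psi_-'(0),&j=0,\\ \psi_+(0)-\psi_-(0),&j=1,\\ 0,&2\le j\le m.\end{cases}
$$
The equations $j=m$ and $j=m-1$ are (\ref{BC}). For $2\le l\le m$, the highest derivatives in the equation $j=m-l$ form a non-zero multiple of $p_m\psi_-^{(l)}(0)+q_m\psi_+^{(l)}(0)$, and $(p_m,q_m)\neq(0,0)$. These equations can therefore be solved successively for $l=2,\dots,m$.

Hence every solution of (\ref{BC}) occurs as the boundary data of an element of the domain. The domain also contains $\D(\RE\backslash\{0\})$, which is $\H^2$-dense among the functions with zero boundary data. Taking the closure gives the result.
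\end{proof}

\begin{theorem}\label{Rep}
A s.a.\ extension $\hL$ of $\hS$ equals $\hZ_B$ for some boundary potential operator iff $\psi_-(0)$ and $\psi_+(0)$ satisfy a non-trivial linear relation on the domain of $\hL$. In that case one can take $m\le2$. The choice $m=1$ is impossible exactly for the boundary conditions
\begin{equation}\label{theta}
\psi_+(0)=\theta\psi_-(0),\qquad \ol\theta\psi_+'(0)-\psi_-'(0)=h\psi_-(0),\qquad h\in\RE,
\end{equation}
with $|\theta|=1$ and $\theta\ne1$.
\end{theorem}

\begin{proof}
A s.a.\ extension requires two independent conditions, so $a\neq0$ in (\ref{BC}). This gives the relation.

Conversely, the s.a.\ conditions that contain such a relation are the following: $\psi_\pm(0)=0$; or $\psi_-(0)=0$ and $\psi_+'(0)=h\psi_+(0)$ with $h\in\RE$; or (\ref{theta}) with $\theta\in\CO$. The first two are obtained with $(p_1,q_1,p_0,q_0)=(1,-1,1,0)$ and $(1,1,0,2h)$.

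If $|\theta|\ne1$ or $\theta=1$, the equation $1+b=\theta(1-\ol b)$ has a solution $b$, and necessarily $b\neq1$. Then $(p_1,q_1,p_0,q_0)=(b,\ol b,(1-b)h,0)$ gives (\ref{theta}). If $|\theta|=1$, we obtain (\ref{theta}) with $m=2$ and $(p_2,q_2,p_1,q_1)=(-\theta,1,2\theta h-1,1)$.

Finally, suppose that $|\theta|=1$ and that (\ref{BC}) with $m=1$ is equivalent to (\ref{theta}). Then $a$ and $d$ are both multiples of $(\theta,-1)$. So is $a-d=(2,-2)$, and hence $\theta=1$.
\end{proof}

In particular, the case $\theta=-1$, $h=0$, which is excluded in \cite[Corollary 6.7]{DJP}, is represented by a boundary potential containing $\delta''$.

\section{Green operators: General results}

\begin{definition}
A bounded operator $\hR$ on $\L^2$ is a {\it Green operator} if

(G1) $\hR^t=\hR$;

(G2) $\chi_J\hR$ is compact for every bounded interval $J$;

(G3) ${\rm rank}\,\hP_c\hR\hQ_c\le1$ for every $c\in\RE$.
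\end{definition}

The three conditions are preserved under norm limits. The model examples are the operators
$$
\hR_{u,v}f(x)=v(x)\int_{-\infty}^x uf+u(x)\int_x^\infty vf ,
$$
whose kernel is symmetric and equals $u(x)v(y)$ for $x<y$. We shall use the Hardy inequality in the form proved by Muckenhoupt \cite[Theorem 4]{Muck}: for a positive Borel measure $\mu$ on an interval $(\alpha,\omega)$,
\begin{equation}\label{Hardy}
\int\Big|\int_c^\omega vf\Big|^2d\mu(c)\le 4\sup_{\alpha<c<\omega}\Big(\mu\big((\alpha,c]\big)\int_c^\omega|v|^2\Big)\,\|f\|^2 .
\end{equation}
It implies $\|\hR_{u,v}\|\le4\sup_c\|\hP_cu\|\,\|\hQ_cv\|$.

\begin{lemma}\label{Basic}
(i) If $V$ is smooth and $z\in\rho(\hH_V)$, then $(\hH_V-z)^{-1}$ is a Green operator.

(ii) Let $u,v$ be smooth, with $u'v-uv'=1$, $\hP_0u,\hQ_0v\in\L^2$ and $u,v\notin\L^2$. If $\hR_{u,v}$ is bounded, then for every $z\in\CO$ we have $\hR_{u,v}=(\hH_V-z)^{-1}$, where $V=z+u'v''-u''v'$.
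\end{lemma}

\begin{proof}
(i) Testing against $\D$ shows that $\hH_V^t\subseteq\hH_V$. Both operators have $z$ in their resolvent set, so they are equal. This is (G1). The resolvent $\hR$ maps into $\H^2_{\rm loc}$, which gives (G2).

The range of $\hP_c\hR\hQ_c$ consists of $\L^2$ solutions of $y''=(V-z)y$ on $(-\infty,c)$. Suppose that two of them, $y_1$ and $y_2$, are independent. Let $\zeta$ be smooth, equal to $1$ near $-\infty$, and supported in $(-\infty,c)$. Then $\langle\hH_V\zeta y_1,\zeta y_2\rangle-\langle\zeta y_1,\hH_V\zeta y_2\rangle$ is, up to sign, their non-zero Wronskian. This contradicts $\hH_V^t=\hH_V$.

(ii) Differentiating the Wronskian gives $u''v=uv''$. It follows that $u$ and $v$ solve $y''=(V-z)y$, and that $\hR_{u,v}$ is a right inverse of $\hH_V-z$. No non-trivial combination of $u$ and $v$ lies in $\L^2$, so $\hH_V-z$ is injective.
\end{proof}

For a Green operator we set $\beta(c)=\|\hP_c\hR\hQ_c\|$. We call the components of $\{\beta>0\}$ the {\it blocks} of $\hR$. For a closed set $N$ we let $\hR^N=\sum_J\chi_J\hR\chi_J$, where $J$ runs over the components of $\RE\backslash N$.

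\begin{lemma}\label{Structure}
The function $\beta$ is continuous. The operator $\hR$ vanishes on $\L^2(\{\beta=0\})$ and is reduced by $\L^2(I)$ for each block $I$. On $\L^2(I)$ it equals $\hR_{u,v}$ for some functions $u,v$ on $I$, and $\beta(c)=\|\hP_cu\|\,\|\hQ_cv\|$ for $c\in I$. Moreover,
\begin{equation}\label{cut}
\|\hR-\hR^N\|\le4\sup_N\beta .
\end{equation}
\end{lemma}

\begin{proof}
By (G1) and (G2), $\|\chi_{(c,c')}\hR\|=\|\hR\chi_{(c,c')}\|\to0$ as $c'-c\to0$, uniformly on compact sets. Hence $\beta$ is continuous.

If $\beta(c)=0$ then $\hR$ commutes with $\hP_c$. So it commutes with $\chi_I$ for each block $I$, and with $\chi_{\{\beta=0\}}$. The operator $\chi_{\{\beta=0\}}\hR$ commutes with every $\hP_c$, and is therefore a multiplication operator. By (G2) it is zero.

For $c\in I$ write $\hP_c\hR\hQ_c=u_c\otimes v_c\ne0$. By the first paragraph there is an increasing sequence $(c_j)_{j\in\mathbb Z}$, tending to the two ends of $I$, such that
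$$
u_{c_j}\otimes\hQ_{c_{j+1}}v_{c_j}=\hP_{c_j}\hR\hQ_{c_{j+1}}=\hP_{c_j}u_{c_{j+1}}\otimes v_{c_{j+1}}\ne0 .
$$
After rescaling the pairs successively, we have $u_{c_j}=\hP_{c_j}u$ and $v_{c_j}=\hQ_{c_j}v$ for a single pair $u,v$. Let $c_j<c<c_{j+1}$. The operators $\hP_{c_j}\hR\hQ_c=\hP_{c_j}u\otimes\hQ_cv$ and $\hP_c\hR\hQ_{c_{j+1}}=\hP_cu\otimes\hQ_{c_{j+1}}v$ are non-zero, so (G3) forces $\hP_c\hR\hQ_c=\hP_cu\otimes\hQ_cv$.

Since $\beta\le\|\hR\|$, the operator $\hR_{u,v}$ is bounded on $\L^2(I)$. The difference $\chi_I\hR-\hR_{u,v}$ commutes with every $\hP_c$, so it is a multiplication operator. Its compressions to compact subintervals of $I$ are compact, so it vanishes.

It suffices to prove (\ref{cut}) on one block $I=(\alpha,\omega)$. Let $\pi(x)=\min(N\cap[x,\omega))$, whenever this set is not empty. Above the diagonal, the kernel of $\hR-\hR^N$ is $u(x)v(y)$ for $y\ge\pi(x)$, and zero otherwise. Let $\mu$ be the image of $|u|^2dx$ under $\pi$. If $N\cap(\alpha,c]$ is empty then $\mu((\alpha,c])=0$. Otherwise, if $c'$ is its largest point,
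$$
\mu\big((\alpha,c]\big)\,\|\hQ_cv\|^2\le\|\hP_{c'}u\|^2\|\hQ_{c'}v\|^2=\beta(c')^2 .
$$
By (\ref{Hardy}) the upper triangular part has norm at most $2\sup_N\beta$. The lower part is its transpose.
\end{proof}

\begin{lemma}\label{Free}
Let $\hR$ be a Green operator such that $\hR(-\phi''-z\phi)=\phi$ for all $\phi\in\D(\RE\backslash K)$. Then $\beta$ has a positive lower bound on $\RE\backslash K_\epsilon$ for each $\epsilon>0$. Outside $K$, the functions $u,v$ of Lemma \ref{Structure} solve $-y''=zy$ and satisfy $u'v-uv'=1$.
\end{lemma}

\begin{proof}
Let $\phi,\psi\in\D(\RE\backslash K)$, $f=-\phi''-z\phi$ and $g=-\psi''-z\psi$. By (G1),
\begin{equation}\label{comm}
\langle[\hP_c,\hR]f,g\rangle=\langle\hP_c\phi,g\rangle-\langle\hP_cf,\psi\rangle=(\phi'\psi-\phi\psi')(c).
\end{equation}
For $c\notin K_\epsilon$, take for $\phi,\psi$ the translates by $c$ of two fixed elements of $\D(-\epsilon,\epsilon)$ with Cauchy data $(0,1)$ and $(1,0)$ at the origin. The right hand side is then $1$. Since $\|[\hP_c,\hR]\|=\beta(c)$, the lower bound follows.

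If $\phi$ is supported to the left of $c$, in the same component of $\RE\backslash K$, then $0=\hQ_c\hR f=\langle u,f\rangle\hQ_cv$. Hence $-u''=zu$, and in the same way $-v''=zv$. Now substitute $[\hP_c,\hR]=\hP_cu\otimes\hQ_cv-\hQ_cv\otimes\hP_cu$ in (\ref{comm}), with the two translates chosen above. Integration by parts gives $(u'v-uv')(c)=1$.
\end{proof}

The same computation, with $-D_x^2+V$ in place of $-D_x^2$, yields the classical Green formula: every resolvent $(\hH_V-z)^{-1}$ has the form described in Lemma \ref{Basic}(ii).

On each block we now introduce the variables
$$
A(x)=\|\hP_xu\|^2,\qquad \xi=u/\sqrt A,\qquad \eta=2i\sqrt A\,v,\qquad w=4\beta^2 .
$$
Then $A'=|\xi|^2A$, and the kernel of $\hR$ for $x<y$ is
\begin{equation}\label{normal}
\frac1{2i}\,\xi(x)E(x,y)\eta(y),\qquad E(x,y)=\exp\Big(-\frac12\int_x^y|\xi|^2\Big).
\end{equation}
Differentiating $w=4A\|\hQ_xv\|^2$ we also get
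\begin{equation}\label{w}
w'=|\xi|^2w-|\eta|^2 .
\end{equation}
In the s.a.\ case $\eta$ can be expressed through $\xi$ and a function with values in the unit disc.

\begin{lemma}\label{Unitary}
Suppose that the Green operator $\hR$ is the resolvent at $i$ of a s.a.\ operator. On each block there is a locally absolutely continuous function $r$ such that
\begin{equation}\label{r}
\eta=r\xi-\ol\xi,\qquad r'=|\xi|^2r-\ol\xi^{\,2},\qquad w=1-|r|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $\hU=1+2i\hR$ is unitary and equal to its transpose. For $c$ in the block, put $e=\hP_cu/\|\hP_cu\|$ and $g=2i\|\hP_cu\|\hQ_cv$, so that $\|g\|^2=w(c)>0$. With respect to $\hP_c$ and $\hQ_c$,
$$
\hU=\begin{pmatrix}\hU_1&e\otimes g\\ g\otimes e&\hU_2\end{pmatrix}.
$$
The upper right entry of $\hU\hU^*=1$ reads $(\hU_1\ol e)\otimes\ol g+e\otimes(\hU_2^*g)=0$. Hence $\hU_1\ol e=r(c)e$ for some number $r(c)$. Since $\hU\ol e=r(c)e+g$ is a unit vector, $|r(c)|^2+w(c)=1$.

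Written out, the relation $\hU_1\ol e=r(c)e$ is
$$
\ol u(x)+2iA(x)v(x)+2iu(x)\int_x^cv\ol u=r(c)u(x)\quad\mbox{for a.e. } x<c .
$$
Comparing two values of $c$ gives $r'=2iv\ol u=\ol\xi\eta$. Substituting back gives $\ol u+2iAv=ru$, which is $\eta=r\xi-\ol\xi$.
\end{proof}

We record two consequences of the first two equations in (\ref{r}). First, $1-|r|^2$ solves (\ref{w}). Second, let $\xi$ be smooth on some interval, and put $u=\sqrt A\,\xi$ and $v=\eta/(2i\sqrt A)$, where $A>0$ and $A'=|\xi|^2A$. Differentiating $2iAv=ru-\ol u$ gives $2iAv'=ru'-\ol u'$, and therefore
\begin{equation}\label{Wr}
u'v-uv'=\im(u\ol u')/A=\im(\xi\ol\xi').
\end{equation}

\section{The norm resolvent limits of Schr\"odinger operators}

Let $\KK=\RE$ or $\CO$. We call a curve $\gamma$ in $\KK^2$ {\it unimodular} if $\det(\gamma,\gamma')=1$. The next lemma shows that this constraint disappears under $\L^2$ limits.

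\begin{lemma}\label{Curves}
Let $\gamma\in\L^2_{\rm loc}(\RE;\KK^2)$ be smooth and unimodular near a closed set $\Gamma$, possibly empty, and let $\epsilon_n>0$, $n\in\mathbb Z$. There is a smooth unimodular $\gamma_1:\RE\to\KK^2$ that equals $\gamma$ near $\Gamma$ and satisfies $\|\gamma_1-\gamma\|_{\L^2(n,n+1)}<\epsilon_n$ for all $n$.
\end{lemma}

\begin{proof}
We make three modifications, each with arbitrarily small error on every interval $(n,n+1)$.

Keep $\gamma$ on a locally finite union of closed intervals that contains $\Gamma$ in its interior and near which $\gamma$ is smooth and unimodular. Elsewhere, approximate it by a step function with non-zero values. For each value $X$ choose $Y$ with $\det(X,Y)=1$. Subdivide the step finely, and on each piece $[x_j,x_{j+1}]$ replace $X$ by $X+(x-x_j)Y$. The new curve is piecewise smooth and unimodular. Its break points form a locally finite set disjoint from $\Gamma$.

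Next we remove the jumps. Let $X_0,X_3\ne0$. The line $\{X:\det(X_0,X)=1\}$ misses the origin, so it contains a point $X_1$ with $\det(X_1,X_3)\ne0$. Put $X_2=(X_1+X_3)/\det(X_1,X_3)$. Then $\det(X_1,X_2)=\det(X_2,X_3)=1$, and the polygon
$$
X_0\longrightarrow tX_1\longrightarrow tX_2\longrightarrow X_3
$$
is unimodular when its sides are traversed at constant speed in times $t$, $t^2$ and $t$. The points $X_1,X_2$ can be chosen continuously for $(X_0,X_3)$ near a given pair. On an interval of length $2t+t^2$ around a jump, replace the curve by this polygon, with $X_0,X_3$ its values at the end points. The polygon stays bounded as $t\to0$, so the $\L^2$ error tends to zero.

Finally we round the corners. After a transformation in $SL_2(\KK)$ we may assume that the corner is at $(1,0)$. Near it the curve is $(y,yf)$, with $y$ close to $1$ and $f'=y^{-2}$. Replace $y^{-2}$ by a smooth, uniformly close function that has the same integral and is unchanged outside a small neighbourhood of the corner. Recovering $y$ and $f$ from it gives a smooth unimodular curve that is unchanged outside that neighbourhood.
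\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
Let $K\subseteq\RE$ be closed and non-empty, let $\hL$ be a closed operator in $\L^2$, and let $z\in\rho(\hL)$. The following are equivalent:

(i) There are $V_n\in\C^\infty(\RE;\CO)$ with $\supp V_n\subseteq K_{1/n}$ and $\hH_{V_n}\to\hL$.

(ii) $(\hL-z)^{-1}$ is a Green operator, and $\hL$ extends the restriction of $-D_x^2$ to $\D(\RE\backslash K)$.

\noindent If these conditions hold and $\hL$ is s.a., the $V_n$ can be chosen real.
\end{theorem}

\begin{proof}
Assume (i). The resolvent is a Green operator by Lemma \ref{Basic}(i). For $\phi\in\D(\RE\backslash K)$ and large $n$ we have $(\hH_{V_n}-z)^{-1}(-\phi''-z\phi)=\phi$, and this passes to the limit. Hence (ii) holds.

Assume (ii), let $\hR=(\hL-z)^{-1}$ and fix $\epsilon>0$. We approximate $\hR$ by resolvents of potentials supported in $K_\epsilon$. Steps 1 and 2 treat the general case. They show in particular that (ii) does not depend on $z\in\rho(\hL)$. For s.a.\ $\hL$ we may therefore take $z=i$, and Steps 1 and 3 then produce a real potential.

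\medskip
{\it Step 1: Reduction to a single block.}
By Lemma \ref{Free}, for all small $\tau\in(0,1/2)$ we have $\beta>\tau$ outside $K_{\epsilon/2}$. Let $\Omega$ be the union of those components of $\{\beta<\tau\}$ on which $\beta$ takes a value below $\tau/2$. At their finite end points $\beta=\tau$, so by continuity they form a locally finite family. The set $N=\ol\Omega$ lies in $K_{\epsilon/2}$, and $\beta\ge\tau/2$ outside $\Omega$.

Each component of $\RE\backslash\Omega$ lies in a block. There we keep the functions $\xi,\eta,w$, and also $r$ in the s.a.\ case. On each component of $\Omega$ we redefine them, setting $w=4\tau^2$ and using a constant $k>0$ that depends on the component.

In the general case we put $\xi=k$ and $\eta=2\tau k$. In the s.a.\ case, $|r|$ equals $r_0=(1-4\tau^2)^{1/2}$ at the finite end points. We put $r=r_0e^{i\varphi}$, where $\varphi$ is affine with slope $k$ and is chosen so that $r$ matches its values at those points. Arbitrarily large slopes are possible. We then choose a continuous $\xi$ with
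$$
\ol\xi^{\,2}=r(\kappa-ik),\qquad \kappa=\frac{kr_0}{2\tau},
$$
and put $\eta=r\xi-\ol\xi$. Then $|\xi|^2=\kappa$, and (\ref{r}) holds. In both cases we take $k$ so large that $\int|\xi|^2\ge1$ over the component.

We now have $\xi,\eta\in\L^2_{\rm loc}(\RE)$ and a bounded solution $w\ge\tau^2$ of (\ref{w}) on the whole line. In the s.a.\ case (\ref{r}) also holds on the whole line. Furthermore,
\begin{equation}\label{div}
\int_{-\infty}^0|\xi|^2=\int_0^\infty|\xi|^2=\infty .
\end{equation}
This is clear in a direction in which $\Omega$ is unbounded. In any other direction, a half-line lies in one block and outside $\Omega$. There $|\xi|^2=(\log A)'$, while $A\to0$ at $-\infty$ and $A=\beta^2/\|\hQ_xv\|^2\to\infty$ at $+\infty$.

Define
\begin{equation}\label{u0}
A_0(x)=\exp\int_0^x|\xi|^2,\qquad u_0=\sqrt{A_0}\,\xi,\qquad v_0=\frac{\eta}{2i\sqrt{A_0}} .
\end{equation}
By (\ref{w}), $(w/A_0)'=-4|v_0|^2$. Together with (\ref{div}) this gives $\|\hP_xu_0\|^2=A_0$ and $4\|\hQ_xv_0\|^2=w/A_0$. In particular $u_0,v_0\notin\L^2$, and $\hR_0=\hR_{u_0,v_0}$ is a Green operator whose function $\beta$ is $\sqrt w/2\ge\tau/2$.

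By (\ref{normal}), $\hR_0^N=\hR^N$. Applying (\ref{cut}) to both operators, we get
$$
\|\hR-\hR_0\|\le8\tau .
$$
On each component of $\RE\backslash N$ we have $(u_0,v_0)=(tu,v/t)$ for a constant $t>0$. By Lemma \ref{Free}, $u_0$ and $v_0$ thus solve $-y''=zy$, with $u_0'v_0-u_0v_0'=1$, near the set $\Gamma=\RE\backslash K_\epsilon$. Since $\tau$ is arbitrarily small, it remains to approximate $\hR_0$.

\medskip
{\it Step 2: Complex potentials.}
Apply Lemma \ref{Curves} with $\KK=\CO$ to $(v_0,u_0)$, and call the result $(v_1,u_1)$. Put $f=u_1-u_0$ and $g=v_1-v_0$. The Hilbert--Schmidt norm of $\hR_{u_1,v_1}-\hR_0$ is at most twice
$$
\Big(\int|f(x)|^2\|\hQ_xv_0\|^2dx\Big)^{1/2}+\Big(\int|g(x)|^2\|\hP_xu_0\|^2dx\Big)^{1/2}+\|f\|\,\|g\| .
$$
The weights are locally bounded, so a suitable choice of the $\epsilon_n$ makes this as small as we please, with $f,g\in\L^2$. By Lemma \ref{Basic}(ii), $\hR_{u_1,v_1}=(\hH_V-z)^{-1}$ for a smooth $V$. This potential vanishes near $\Gamma$.

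\medskip
{\it Step 3: Real potentials.}
Identify $\CO$ with $\RE^2$. The curve $\ol\xi$ is unimodular iff $\im(\xi\ol\xi')=1$, and by (\ref{Wr}) this holds near $\Gamma$. Let $0<\sigma<1$. Lemma \ref{Curves} with $\KK=\RE$ gives a smooth $\xi_1$, equal to $\xi$ near $\Gamma$, such that $\im(\xi_1\ol{\xi_1}')=1$ and
$$
\|\zeta\|_{\L^2}\le\sigma,\qquad \int(|\xi_1|+|\xi|)\zeta\le\sigma,\qquad\mbox{where }\zeta=|\xi_1-\xi| .
$$
In particular $\xi_1$ satisfies (\ref{div}). Define $E_1$ from $\xi_1$ as in (\ref{normal}), and put
$$
r_1(x)=\int_x^\infty E_1(x,y)^2\,\ol{\xi_1(y)}^{\,2}\,dy,\qquad \eta_1=r_1\xi_1-\ol{\xi_1}.
$$
Then $|r_1|\le1$, and $\xi_1,\eta_1,r_1$ satisfy the first two equations of (\ref{r}). Define $A_1,u_1,v_1$ from $\xi_1,\eta_1$ as in (\ref{u0}).

The difference $r_1-r$ is a bounded solution of $y'=|\xi_1|^2y+h$ with $\|h\|_{\L^1}\le2\sigma$. The non-zero homogeneous solutions are unbounded, so $|r_1-r|\le2\sigma$. Hence $|\eta_1-\eta|\le2\zeta+2\sigma|\xi|$. We also have $|\eta|\le2|\xi|$ and $|\log(E_1/E)|\le\sigma/2$. For $x<y$, the kernel of $\hR_{u_1,v_1}-\hR_0$ is therefore bounded by an absolute constant times
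$$
E(x,y)\big[\sigma|\xi(x)\xi(y)|+\zeta(x)|\xi(y)|+|\xi(x)|\zeta(y)+\zeta(x)\zeta(y)\big].
$$
By (\ref{Hardy}) the first term defines an operator of norm at most $2\sigma$. Each of the others has Hilbert--Schmidt norm at most $\sigma$, because $E\le1$ and
$$
\int_x^\infty E(x,y)^2|\xi(y)|^2dy=\int_{-\infty}^yE(x,y)^2|\xi(x)|^2dx=1 .
$$
Thus $\|\hR_{u_1,v_1}-\hR_0\|\le C\sigma$ for an absolute constant $C$.

We have $\|\hP_xu_1\|^2=A_1$ and $|v_1|^2\le-(1/A_1)'$, so $\hP_0u_1,\hQ_0v_1\in\L^2$. For small $\sigma$ we also have $\|\hP_cu_1\|\,\|\hQ_cv_1\|\ge\tau/2-C\sigma>0$ for all $c$, so $u_1,v_1\notin\L^2$. By (\ref{Wr}) their Wronskian is $1$. Lemma \ref{Basic}(ii) now gives $\hR_{u_1,v_1}=(\hH_V-i)^{-1}$ for a smooth $V$.

The identity $\im(u_1\ol{u_1}')=A_1>0$ shows that $u_1$ has no zeros. Differentiating it gives $\im(u_1''/u_1)=-1$, so $V=i+u_1''/u_1$ is real. Near $\Gamma$ the function $u_1$ is locally a constant multiple of $u_0$, so $V$ vanishes there.
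\end{proof}

\section{The distributional limit of the potentials}

\begin{definition}
A seminorm $\|\cdot\|_*$ on $\D$ is {\it subcritical} if, for every non-empty open interval $I$,
$$
\inf\{\|s'\|_*:\ s\in\D(I)\mbox{ real},\ \|s\|_{\L^2}=1\}=0 .
$$
\end{definition}

The norms of $\H^{-\lambda}$, $\lambda>1$, and of $W^{-1,p}$, $1\le p<2$, are subcritical. Indeed, the functions $t^{-1/2}s((x-x_0)/t)$ have constant $\L^2$ norm, and tend to zero in $\H^{1-\lambda}$ and in $\L^p$ as $t\to0$. The next lemma shows that a perturbation that is small in such a seminorm can imitate any localized change of the potential.

\begin{lemma}\label{Hide}
Let $V,W$ be smooth, with $V-W\in\D$ and $z\in\rho(\hH_V)$. Let $\Omega$ be an open set with $\supp(V-W)\subseteq\ol\Omega$, and let $\|\cdot\|_*$ be subcritical. There are $s_n\in\D(\Omega)$ such that
$$
\|s_n'\|_*+\|s_n\|_{\L^1}\longrightarrow0,\qquad \hH_{W+s_n'}\longrightarrow\hH_V .
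$$
If $V$ and $W$ are real, the $s_n$ can be chosen real.
\end{lemma}

\begin{proof}
Write $(\hH_V-z)^{-1}=\hR_{u,v}$ as in Lemma \ref{Basic}(ii). Choose $J=(\alpha,\omega)$ bounded and containing $\supp(V-W)$. We may assume that $\Omega\subseteq J$.

We consider potentials $G$ that equal $V$ outside a compact subset of $J$ and are smooth apart from finitely many Dirac masses. Let $\gamma_G$ be the continuous solution of $\gamma''=(G-z)\gamma$ that equals $(v,u)$ to the left of $J$. We say that $G_n$ {\it approaches} $G$ if $\gamma_{G_n}\to\gamma_G$ in $\L^2(J)$ and the Cauchy data at $\omega$ converge. This convergence comes from a pseudometric, so approximations can be composed.

The transfer matrix across $g\delta$ is $T_g=\left(\begin{smallmatrix}1&0\\g&1\end{smallmatrix}\right)$. Suppose that we replace $g\delta$ by a potential on a shrinking interval, that the fundamental solutions stay bounded there, and that the transfer matrices tend to $T_g$. Then the new potentials approach the original one. We shall also use that, in the variables $(y,y'-\sigma y)$, the equation $y''=(G+\sigma'-z)y$ is the first order system with matrix
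\begin{equation}\label{quasi}
\begin{pmatrix}\sigma&1\\ G-z-\sigma^2&-\sigma\end{pmatrix}.
\end{equation}

{\it Step 1: Dirac masses.}
Split $\supp(V-W)$ into finitely many sets of small diameter, and move the mass of $V-W$ on each set to a nearby point $x_j\in\Omega$. This gives $W+\sum_jg_j\delta(x-x_j)=V+\sigma'$, where $\sigma$ has compact support in $J$ and tends to zero uniformly as the approximation is refined. By (\ref{quasi}) and Gronwall's lemma, these potentials approach $V$.

{\it Step 2: Negative masses.}
This step is needed only in the real case, where we arrange that all $g_j\le0$. Replace a mass $g>0$ at $x_j$ by the measure $\nu_t$ with masses
$$
-\frac1t,\qquad-\frac{2+t}{t^2},\qquad-\frac{2+t}{t^2},\qquad g-1-\frac1t
$$
at $x_j$, $x_j+t$, $x_j+t+t^2$ and $x_j+2t+t^2$. For small $t$ all four masses are negative and lie in $\Omega$. The solution of $\gamma''=\nu_t\gamma$ that arrives at $(1,0)$ with velocity $(0,1)$ traces the polygon
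$$
(1,0)\longrightarrow(0,t)\longrightarrow(-t,-t)\longrightarrow(1,0)
$$
and leaves with velocity $(g,1)$. So it is bounded uniformly in $t$, and the transfer matrix is exactly $T_g$. By variation of constants, adding the bounded term $W-z$ keeps the solutions bounded and changes the transfer matrix by $O(t)$.

{\it Step 3: Small derivatives.}
For each mass $g$ at $x_j$, choose a real $s\in\D(x_j,x_j+t)$ with $\|s\|_{\L^2}=1$ and $\|s'\|_*<t$. Then $\|s\|_{\L^1}\le\sqrt t$. Replace the mass by $\sigma'$, where $\sigma=\sqrt{-g}\,s$. In the real case $\sigma$ is real. On $(x_j,x_j+t)$ the matrix (\ref{quasi}), with $G=W$, differs from $\left(\begin{smallmatrix}0&0\\gs^2&0\end{smallmatrix}\right)$ by $O(\sqrt t)$ in $\L^1$. By Gronwall's lemma the solutions stay bounded and the transfer matrix tends to $T_g$.

Composing the three steps, we obtain $s_n\in\D(\Omega)$ such that $\|s_n'\|_*+\|s_n\|_{\L^1}\to0$ and $G_n=W+s_n'$ approaches $V$.

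{\it Step 4: Resolvents.}
Write $\gamma_{G_n}=(y_n,u_n)$. To the right of $J$ we have $u_n=a_nu+b_nv$ and $y_n=c_nu+d_nv$, where $a_n\to1$, $b_n,c_n\to0$ and $a_nd_n-b_nc_n=1$. Put $v_n=y_n-(c_n/a_n)u_n$. It equals $v/a_n$ to the right of $J$ and $v-(c_n/a_n)u$ to the left.

The difference $u_n(x)v_n(y)-u(x)v(y)$ equals $-(c_n/a_n)u(x)u(y)$ for $x<y<\alpha$, and $(b_n/a_n)v(x)v(y)$ for $\omega<x<y$. For the remaining pairs $x<y$ we use that $u_n\to u$ in $\L^2(-\infty,\omega)$ and $v_n\to v$ in $\L^2(\alpha,\infty)$. It follows that $\hR_{u_n,v_n}-\hR_{u,v}\to0$ in Hilbert--Schmidt norm. By Lemma \ref{Basic}(ii), $\hR_{u_n,v_n}=(\hH_{G_n}-z)^{-1}$ for large $n$.
\end{proof}

\begin{theorem}\label{Joint}
Let $K$ and $\hL$ satisfy the conditions of Theorem \ref{Main}.

(1) For every $B\in\D'$ supported in $K$ there are smooth $V_n$, supported in $K_{1/n}$, such that $V_n\to B$ in $\D'$ and $\hH_{V_n}\to\hL$.

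(2) Let $K$ be compact, let $\|\cdot\|_*$ be subcritical, and let $W_n\in\D(K_{1/n})$ be arbitrary. There are $s_n\in\D(K_{1/n}\backslash\{0\})$ such that
$$
\|s_n'\|_*+\|s_n\|_{\L^1}\longrightarrow0,\qquad\hH_{W_n+s_n'}\longrightarrow\hL .
$$
If $\hL$ is s.a.\ and $B$ (respectively, each $W_n$) is real, all the potentials can be chosen real.
\end{theorem}

\begin{proof}
Let $U_n$ be the potentials provided by Theorem \ref{Main}. For (2), apply Lemma \ref{Hide} with $V=U_n$, $W=W_n$ and $\Omega=K_{1/n}\backslash\{0\}$, and take a diagonal sequence.

For (1), cut off and mollify $B$ to obtain $Y_n\in\D(K_{1/n})$ with $Y_n\to B$. Let $\zeta_n\in\D$ be real and equal to $1$ on $[-n,n]$, and put $W_n=Y_n+(1-\zeta_n)U_n$. Then $W_n\to B$ in $\D'$ and $U_n-W_n\in\D(K_{1/n})$. Apply Lemma \ref{Hide} as before. Since $\|s_n\|_{\L^1}\to0$, the potentials $V_n=W_n+s_n'$ converge to $B$ in $\D'$.
\end{proof}

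To see that this is optimal, recall that if real potentials converge to $B$ in $\H^{-1}$, the operators converge in the norm resolvent sense to the form sum $\hH_0+B$ \cite[Theorem 4.1]{HM}.

\begin{corollary}\label{Sharp}
(1) Let $K$ be compact, $\lambda>1$ and $B\in\H^{-\lambda}$. Then in Theorem \ref{Joint}(1) one can have $V_n\to B$ in $\H^{-\lambda}$. This is false for $\lambda=1$.

(2) The conclusion of Theorem \ref{Joint}(2), including its real version, holds for all $K$, $\hL$ and $W_n$ only if $\|\cdot\|_*$ is subcritical.
\end{corollary}

\begin{proof}
(1) Apply Theorem \ref{Joint}(2) to mollifications $W_n$ of $B$. For $\lambda=1$ and real potentials, the result just quoted shows that $B$ determines the limit.

(2) Otherwise there are an interval $I$ and a constant $C$ such that $\|s\|_{\L^2}\le C\|s'\|_*$ for all real $s\in\D(I)$. Take for $K$ a point of $I$, and $W_n=0$. Then $s_n'\to0$ in $\H^{-1}$, so the limit is $\hH_0$. This excludes the non-trivial $\delta$-interactions at $K$, which satisfy the conditions of Theorem \ref{Main}.
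\end{proof}

\section{Boundary potentials and their regularizations}

We return to a boundary potential operator $\hB$ of order $m$. A sequence $V_n\in\D$ {\it regularizes} $\hB$ if $\supp V_n\subseteq(-1/n,1/n)$ and
$$
V_nF\longrightarrow\hB F\ \mbox{ in }\D'\quad\mbox{for every }F\in\A^m .
$$
This is the weak operator convergence of \cite[Section 3]{DJP}. It is stronger than $V_n\to B_1+B_2$ in $\D'$, since it also recovers the action of $\hB$ on discontinuous functions.

\begin{theorem}\label{Reg}
Let $\hB$ be any boundary potential operator, and let $\hL$ be a closed operator with $\rho(\hL)\neq\emptyset$. There is a regularization $V_n$ of $\hB$ with $\hH_{V_n}\to\hL$ iff $\hS\subseteq\hL=\hL^t$. If in addition $\hL$ is s.a.\ and all $p_k,q_k$ are real, the $V_n$ can be chosen real.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{Main} with $K=\{0\}$.

Conversely, we have $\hL=\hL^t\subseteq\hS^t=\hS^*$. So $\hR=(\hL-z)^{-1}$ maps into $\H^2(\RE_-)\oplus\H^2(\RE_+)$, and it satisfies (G1) and (G2). For $c\le0$, the range of $\hP_c\hR\hQ_c$ consists of $\L^2$ solutions of $-y''=zy$ on $(-\infty,c)$, which form a space of dimension at most one. For $c\ge0$ the same argument applies to the transpose $\hQ_c\hR\hP_c$. Hence $\hR$ is a Green operator.

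As in \cite[Theorem 3.3]{DJP}, take non-negative $\varphi_{n,-}\in\D(-1/n,0)$ and $\varphi_{n,+}\in\D(0,1/n)$ of integral one, and put
$$
W_n=\sum_{k=0}^m\left(p_k\varphi_{n,-}^{(k)}+q_k\varphi_{n,+}^{(k)}\right).
$$
Integration by parts shows that $W_n$ regularizes $\hB$. Let $s_n$ be given by Theorem \ref{Joint}(2), for any subcritical seminorm. Each $s_n$ vanishes near $0$. Thus, for $F\in\A^m$, $\phi\in\D$ and large $n$,
$$
\langle s_n'F,\phi\rangle=-\int_{-\infty}^0s_n(F_-\phi)'-\int_0^\infty s_n(F_+\phi)' ,
$$
which tends to zero because $\|s_n\|_{\L^1}\to0$. So $V_n=W_n+s_n'$ also regularizes $\hB$, and $\hH_{V_n}\to\hL$.
\end{proof}

Taking $\hL=\hZ_B$, we can say precisely when the two interpretations of (\ref{formal}) agree.

\begin{corollary}\label{Agree}
There is a regularization $V_n$ of $\hB$ with $\hH_{V_n}\to\hZ_B$ iff $p_m^2=q_m^2$ and, in the case $m=1$,
\begin{equation}\label{nondeg}
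\big(p_1q_1+1,\ q_0(p_1+1)-p_0(q_1-1)\big)\ne(0,0).
\end{equation}
For real $p_k,q_k$ this happens iff $\hZ_B$ is s.a., and the $V_n$ can then be chosen real.
\end{corollary}

\begin{proof}
By Theorem \ref{Reg} we must decide when $\rho(\hZ_B)\ne\emptyset$ and $\hZ_B=\hZ_B^t$.

Let $z=-\kappa^2$ with ${\rm Re}\,\kappa>0$. Substituting $\psi_\pm=y_\pm e^{\mp\kappa x}$ in (\ref{BC}) gives a linear system for $y_\pm$ whose determinant is, up to sign,
$$
\Delta(\kappa)=\kappa(a_-d_++a_+d_-)+a_-c_+-a_+c_- .
$$
If $\Delta(\kappa)=0$ then $z$ is an eigenvalue. If $\Delta(\kappa)\neq0$, every solution of the inhomogeneous Dirichlet problem on $\RE_\pm$ can be corrected, in a unique way, by these exponentials so as to satisfy (\ref{BC}). Then $z\in\rho(\hZ_B)$. Since the spectrum is closed, $\rho(\hZ_B)\neq\emptyset$ iff $\Delta\not\equiv0$.

Suppose that $\Delta\not\equiv0$, so that the two conditions (\ref{BC}) are independent. Then $\hZ_B=\hZ_B^t$ iff the plane they define is Lagrangian for the bilinear form
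$$
(\phi_+\psi_+'-\phi_+'\psi_+)(0)-(\phi_-\psi_-'-\phi_-'\psi_-)(0).
$$
This means $a_-d_-=a_+d_+$, which for every $m$ is the condition $p_m^2=q_m^2$. If $m\ge2$, this condition makes the coefficient $2mp_mq_m$ of $\kappa$ non-zero, so $\Delta\not\equiv0$ is automatic. If $m=1$, then $\Delta\not\equiv0$ is (\ref{nondeg}).

For real coefficients $\hZ_B$ commutes with complex conjugation, so $\hZ_B^t=\hZ_B^*$. The last assertion follows.
\end{proof}

\end{document}
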